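\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NW}{\mathrm{NW}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.\;}}

\title{Complete Approximate EFX Allocations with High Nash Welfare\\ Beyond the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a complete allocation of indivisible goods can be approximately envy-free up to any good ($\alpha$-EFX) while retaining a constant fraction of the maximum Nash welfare. For additive valuations, \citet{FMP24} showed that it can when $\alpha\le\varphi-1\approx0.618$, where $\varphi$ is the golden ratio. For larger $\alpha$, the known constant welfare guarantees all leave goods unallocated. We show that the golden ratio is not a barrier: every additive instance, with any number of agents, has a complete $9/14$-EFX allocation ($9/14\approx0.643$) that achieves at least $5/14$ of the maximum Nash welfare. For positive integer values, both factors can be attained in polynomial time up to an arbitrarily small loss.
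\end{abstract}

\section{Introduction}

An allocation of indivisible goods is usually judged on two counts, fairness and efficiency. A leading fairness notion is \emph{envy-freeness up to any good (EFX)} \citep{CKMPSW19}, under which no agent prefers a proper subset of another agent's bundle to her own. A leading measure of efficiency is the \emph{Nash welfare}, the geometric mean of the agents' values. The two have to be required together, since a fair allocation may hand goods to agents who have no use for them.

It is not known whether complete EFX allocations exist for additive valuations. Work on combining EFX with Nash welfare has therefore relaxed the requirement in two ways:
\begin{itemize}
\item[-] \emph{Donating goods.} \citet{CGH19} showed that some partial EFX allocation achieves half of the maximum Nash welfare.
\item[-] \emph{Approximating EFX.} In an $\alpha$-EFX allocation, an agent's bundle need only be worth an $\alpha$ fraction of each of those proper subsets. \citet{FMP24} showed that a partial $\alpha$-EFX allocation can achieve a $1/(1+\alpha)$ fraction of the maximum Nash welfare, and that this fraction is optimal.
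\end{itemize}
\citet{FMP24} also obtained \emph{complete} allocations with their guarantee, but only for $\alpha\le\varphi-1$. At the time, this was the largest factor for which complete $\alpha$-EFX allocations were known at all \citep{AMN20,FHLSY21}. That has since changed: \citet{HV26} reached $\alpha\approx0.648$, and \citet{AAAHST26} reached $\alpha=1/\sqrt2$. To our knowledge, neither result comes with a welfare guarantee. This leaves the following question. \emph{Can a complete allocation beat the golden ratio for EFX and lose only a constant factor in Nash welfare?}

\subsection{Our Contribution}

We answer the question positively.

\begin{inftheorem}\label{inf:main}
For any number of agents with additive valuations, there is a complete $9/14$-EFX allocation whose Nash welfare is at least $5/14$ of the maximum.
\end{inftheorem}

\noindent The proof is constructive, and gives the following algorithmic statement.

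\begin{inftheorem}\label{inf:poly}
For positive integer values, both guarantees can be achieved up to a factor $1-\varepsilon$, in time polynomial in the input size and $1/\varepsilon$.
\end{inftheorem}

\noindent The improvement concerns the two guarantees taken together. Our EFX factor is below the $1/\sqrt2$ that is known when welfare is ignored. We also do not determine the optimal tradeoff: at $\alpha=9/14$, the upper bound of \citet{FMP24} on the welfare fraction is $14/23$.

\subsection{An overview of our techniques}

Envy-cycle elimination \citep{LMMS04} completes a partial $\alpha$-EFX allocation if no unallocated good is \emph{critical}, that is, worth more than $1/\alpha-1$ times an agent's own bundle. Beyond the golden ratio, critical goods are the main obstacle. \citet{HV26} overcomes it by starting from one good per agent, and exploits the fact that an agent with a critical good holds a singleton. High Nash welfare, however, may require giving an agent a large set of small goods, and she may have a critical good too. We reconcile the two in three steps.

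First, we build a \emph{seed} allocation (Section~\ref{sec:seed}). We start from a market equilibrium of \citet{BKV18}. Every agent who buys only cheap goods reserves a set of them. We then compute a maximum-product matching in which each reserved set is an extra item, counted at about an $\alpha$ fraction of its value. The equilibrium prices show that this matching captures the maximum Nash welfare up to a constant. They also show that the reserved sets cause no $\alpha$-EFX violation, however the matching rearranges the other goods.

Second, we leave each agent with at most one critical good (Section~\ref{sec:prepare}). The key observation concerns an agent who holds a reserved set and has a critical good. Either she can afford to exchange her set for a pair of goods, or every good in her set is small \emph{for every agent}. In the latter case, her set can later be taken apart without creating new critical goods.

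Third, we complete the allocation (Section~\ref{sec:complete}). Some agents move to worse bundles in this step, but each does so at most once and loses less than $9\%$.

Several ingredients come from earlier work. The rescaling by a maximum-product matching is due to \citet{FHLSY21}. Representing a bundle in such a matching by a discounted auxiliary item was done for pairs by \citet{AKS26}, and a proxy valuation that separates singletons from larger bundles by a factor $\alpha$ appears in \citet{FKW26}. The three-good exchange of the second step, and the completion scheme of the third (thresholds, source components, and reassignment along a path with a shrunken bundle), are due to \citet{HV26}. Our additions are the equilibrium-based seed, the treatment of reserved sets, and the welfare analysis. Since we need versions of HV's steps that accommodate reserved sets and bound each agent's loss, we prove them in full.

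\subsection{Further Related Work}

\citet{PR20} introduced $\alpha$-EFX and proved that $1/2$-EFX allocations exist for subadditive valuations. For that class, \citet{GHLVV23} combined $1/2$-EFX with half of the maximum Nash welfare, and \citet{FMP24} raised the fraction to $2/3$. \citet{CGMMM21} obtained $(1-\varepsilon)$-EFX with constant Nash welfare and a sublinear number of donated goods. We take the term ``critical good'' from \citet{AFS24}.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has an additive valuation $v_i$ with nonnegative values. An \emph{allocation} $\X=(X_i)_{i\in N}$ consists of disjoint subsets of $M$. Its \emph{pool} $\PP(\X)$ is the set of goods in no bundle, and $\X$ is \emph{complete} if the pool is empty. A \emph{trim} of a set $S$ is a set $S\setminus\{g\}$ with $g\in S$.

\begin{definition}[$\alpha$-EFX]
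An allocation $\X$ is \emph{$\alpha$-EFX} if $v_i(X_i)\ge\alpha\, v_i(S)$ for every agent $i$ and every trim $S$ of every bundle. The removed good may be worthless to $i$.
\end{definition}

\begin{definition}[Nash welfare]
The \emph{Nash welfare} of $\X$ is $\NW(\X)=\big(\prod_i v_i(X_i)\big)^{1/n}$. Its maximum over all allocations is denoted by $\NW^*$.
\end{definition}

\noindent Multiplying a valuation by a positive constant affects neither $\alpha$-EFX nor the ratio $\NW(\X)/\NW^*$. If $m\le n$, then some allocation with at most one good per agent is complete, EFX and of maximum Nash welfare. We therefore assume that $m>n$.

\paragraph{Constants} Throughout, $\alpha=9/14$ and
\[
\lambda=\frac1\alpha=\frac{14}9,\qquad \beta=\lambda-1=\frac59,\qquad q=\frac1\beta=\frac95,\qquad b=\frac76,\qquad d=\frac75 .
\]
Direct calculation gives
\begin{gather}
q\le\lambda b,\qquad q<1+b\le\lambda d,\qquad b<d\le\lambda^2-1,\label{eq:n1}\\
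2b\le\lambda+1,\qquad b+\tfrac13\le\lambda,\qquad b-\beta\lambda<\tfrac13,\label{eq:n2}\\
q-1+\lambda+d=\tfrac{169}{45}\le\tfrac{2744}{729}=\lambda^3.\label{eq:n3}
\end{gather}
A good $g\in\PP(\X)$ is \emph{critical} for agent $i$ if $v_i(g)>\beta\, v_i(X_i)$.

\subsection{Market Equilibria}

\begin{definition}[$\gamma$-balanced equilibrium]
Let $\gamma\ge1$. A complete allocation $\Y$ and positive prices $p$ form a \emph{$\gamma$-balanced equilibrium} if
\begin{enumerate}[label=(\roman*)]
\item for each agent $i$ there is $r_i>0$ such that $v_i(g)\le r_i\,p(g)$ for all $g\in M$, with equality for $g\in Y_i$;
\item $p(Y_j)-\max_{g\in Y_j}p(g)\le\gamma\, p(Y_i)$ for all agents $i,j$ with $Y_j\neq\emptyset$.
\end{enumerate}
\end{definition}

\noindent Condition (ii) is known as approximate price envy-freeness up to one good. We use the following result.

\begin{theorem}[\citealp{BKV18}]\label{thm:bkv}
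Let $\varepsilon\in(0,1)$, and suppose that every value $v_i(g)$ is an integer power of $1+\varepsilon$. Then a $(1+3\varepsilon)$-balanced equilibrium exists. It can be computed in time polynomial in $n$, $m$, $1/\varepsilon$ and the logarithm of the ratio between the largest and the smallest value.
\end{theorem}

\subsection{Maximum-Product Matchings}

The next lemma is the usual description of a maximum-product matching by prices, with one extra conclusion: every multiplier $e_i$ is at least $1$.

\begin{lemma}\label{lem:matching}
Let $I$ be a finite set of items, with weights $w_i(x)\ge0$ and bounds $\bar p(x)\ge1$ such that $w_i(x)\le\bar p(x)$ for all $i\in N$ and $x\in I$. Suppose that there are distinct items $(y_i)_{i\in N}$ with $w_i(y_i)=\bar p(y_i)$. Let $(x_i)_{i\in N}$ be a matching that maximizes $\prod_i w_i(x_i)$. Then there are prices $\pi(x)\ge1$ and numbers $e_i\ge1$ such that unmatched items have price $1$, and
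\[
w_i(x)\le\pi(x)\,e_i\quad\text{for all } i \text{ and } x,\qquad\text{with equality for } x=x_i .
\]
\end{lemma}

\begin{proof}
Duality for the assignment problem, applied to the logarithms of the positive weights, gives such prices with $e_i=w_i(x_i)/\pi(x_i)>0$. Apart from the condition on unmatched items, the requirements are $\pi\ge1$ and $\pi(x)\ge\pi(x_i)w_i(x)/w_i(x_i)$. Let $\pi$ be the coordinatewise least solution of these inequalities, which a shortest-path computation finds. It still gives price $1$ to the unmatched items.

Suppose that $Z=\{x:\pi(x)>\bar p(x)\}$ is nonempty. Every item of $Z$ is matched. Say that $i$ \emph{demands} $x$ if $w_i(x)=\pi(x)e_i$. If $i$ demands an item of $Z$, then $e_i<1$. In that case $\pi(y_i)\ge w_i(y_i)/e_i>\bar p(y_i)$, so $y_i\in Z$. Hence at most $|Z|$ agents demand an item of $Z$, and they are exactly the agents matched to $Z$. Dividing all prices in $Z$ by a factor slightly larger than $1$ then preserves every inequality, which contradicts the choice of $\pi$. So $\pi\le\bar p$, and $e_i\ge w_i(y_i)/\pi(y_i)\ge1$.
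\end{proof}

\section{Complete $9/14$-EFX Allocations with High Nash Welfare}\label{sec:main}

We now state the main result formally.

\begin{theorem}\label{thm:main}
Every instance with nonnegative additive valuations has a complete $\frac9{14}$-EFX allocation $\X$ with $\NW(\X)\ge\frac5{14}\NW^*$.

For positive integer values and $\varepsilon\in(0,1)$, a complete $(1-\varepsilon)\frac9{14}$-EFX allocation with Nash welfare at least $(1-\varepsilon)\frac5{14}\NW^*$ can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\noindent Until Section~\ref{sec:proof}, we assume that all values are positive and that a $\gamma$-balanced equilibrium $(\Y,p)$ is given. The algorithm has three parts:
\begin{enumerate}
\item It turns the equilibrium into a seed allocation (Section~\ref{sec:seed}).
\item It turns the seed into a partial allocation with Properties (a)--(e) below, in which each agent has at most one critical good (Section~\ref{sec:prepare}).
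\item It allocates the remaining goods (Section~\ref{sec:complete}).
\end{enumerate}

\subsection{The Seed Allocation}\label{sec:seed}

\begin{lemma}\label{lem:seed}
In polynomial time, we can rescale the valuations and compute an allocation, together with numbers $\pi_i\ge1$, such that the following hold.
\begin{enumerate}[label=(S.\arabic*)]
\item Every agent $i$ is of one of two kinds.
\begin{itemize}
\item[-] An \emph{anchored} agent holds a single good $a_i$, her \emph{anchor}. It satisfies $v_j(a_i)\le v_i(a_i)=\pi_i$ for all $j$.
\item[-] A \emph{set holder} has $\pi_i=1$ and holds a set $A_i$ with $v_i(A_i)\ge\lambda$. For every agent $j$, each trim of $A_i$ is worth less than $\lambda$ to $j$, and $v_j(g)\le v_i(g)$ for all $g\in A_i$.
\end{itemize}
\item Every good that is not an anchor is worth at most $1$ to every agent.
\item $\NW^*\le(1+\gamma\lambda)\big(\prod_i\pi_i\big)^{1/n}$.
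\end{enumerate}
\end{lemma}

\begin{proof}
Since $m>n$, some bundle of $\Y$ has at least two goods, so condition (ii) gives $p(Y_i)>0$ for all $i$. Scale the prices so that $\min_i p(Y_i)=\lambda$, and scale the valuations so that every $r_i$ equals $1$. Let $t_i=\max_{g\in Y_i}p(g)$. Then $p(Y_i)-t_i\le\gamma\lambda$.

\paragraph{An upper bound on $\NW^*$} We adapt the bound of \citet{CG18}. Put $C=1+\gamma\lambda$. Let $f(x)=x/C$ for $0\le x\le C$, and $f(x)=1+\ln(x/C)$ for $x\ge C$. The function $f$ is concave with $f(0)=0$, so it is subadditive. For $x>0$ it satisfies
\[
\ln x\le\ln C-1+f(x),\qquad f(x)\le\frac xC,\qquad f(x)\le\frac1C+\ln\max\{x,1\}.
\]
The last inequality holds because $f(1)=1/C$ and $0\le f'(x)\le1/x$. For any allocation $\X$ with nonempty bundles, we get
\begin{align*}
\sum_i\ln v_i(X_i)\le\sum_i\ln p(X_i)
&\le n(\ln C-1)+\sum_{g\in M}f(p(g))\\
&\le\sum_i\Big(\ln C-1+f(t_i)+\frac{\gamma\lambda}C\Big)
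\le\sum_i\big(\ln C+\ln\max\{t_i,1\}\big).
\end{align*}
In the third inequality, the goods are grouped by the bundles of $\Y$. Therefore
\begin{equation}\label{eq:upper}
\NW^*\le C\Big(\prod_i\max\{t_i,1\}\Big)^{1/n}.
\end{equation}

\paragraph{The matching} Each agent $i$ with $t_i<1$ reserves an inclusion-minimal set $A_i\subseteq Y_i$ with $p(A_i)\ge\lambda$. The items are the unreserved goods, and one auxiliary item $o_i$ for each reserved set. For an unreserved good, let $w_j(g)=v_j(g)$ and $\bar p(g)=\max\{p(g),1\}$. For an auxiliary item, let $w_i(o_i)=\bar p(o_i)=1$, and $w_j(o_i)=0$ for $j\ne i$.

Let $y_i=o_i$ if $t_i<1$, and otherwise let $y_i$ be a most expensive good of $Y_i$. These items are distinct, and $w_i(y_i)=\bar p(y_i)=\max\{t_i,1\}$. So Lemma~\ref{lem:matching} applies, and gives a matching $(x_i)$, prices $\pi$ and numbers $e_i\ge1$. Put $\pi_i=\pi(x_i)$.

If $x_i$ is a good, it becomes the anchor of $i$. If $x_i=o_i$, agent $i$ receives $A_i$; here $1=\pi_ie_i$ forces $\pi_i=e_i=1$. All other goods form the pool. Finally, divide each $v_i$ by $e_i$.

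The claims about anchors and about unreserved goods now follow from Lemma~\ref{lem:matching}. As $e_j\ge1$, we still have $v_j\le p$ for every $j$. A set holder $i$ has $e_i=1$, so $v_i=p$ on $A_i$. Every reserved good has price below $1$, and every trim of a reserved set has price below $\lambda$. This proves (S.1) and (S.2).

By optimality of the matching, $\prod_i\pi_ie_i\ge\prod_i\max\{t_i,1\}$. The last rescaling divides $\NW^*$ by $(\prod_ie_i)^{1/n}$, so (S.3) follows from \eqref{eq:upper}.
\end{proof}

\subsection{Leaving at Most One Critical Good per Agent}\label{sec:prepare}

From now on we use the rescaled valuations of Lemma~\ref{lem:seed}. Our next goal is an allocation with the following properties.

\begin{tcolorbox}[title={Properties of a prepared allocation $\X$, where $u_i=v_i(X_i)$},colback=white]
Every agent is \emph{settled}, \emph{poor} or \emph{waiting}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
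\item A settled agent $i$ has $u_i\ge b$ and no critical good.
\item A poor agent $i$ holds only her anchor, and $1\le u_i=\pi_i<b$. She values every pool good at less than $b-u_i$.
\item A waiting agent $i$ has $u_i\ge\lambda$ and a critical good $g_i$, of value $z_i=v_i(g_i)$. She values every other pool good at less than $d-z_i$. Either she holds only her anchor, or every good of $X_i$ is worth less than $1/3$ to every agent.
\item Every pool good is worth at most $1$ to every agent.
\item $\X$ is $\alpha$-EFX, and every trim of every bundle is worth at most $1+b$ to every agent.
\end{enumerate}
\end{tcolorbox}

\begin{tcolorbox}[title={Algorithm 1: \textsc{Prepare}},colback=white]
Start from the seed allocation. Goods that leave a bundle without a new owner go to the pool.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Repeat while possible. Choose a non-anchored agent $i$ and two goods of $X_i\cup\PP(\X)$ that she values at $b$ or more in total. If she is already a \emph{pair holder}, they must also be worth more than $v_i(X_i)$. Replace $X_i$ by these two goods. From then on, $i$ is a pair holder and not a set holder.
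\item Consider each anchored agent $i$ with $\pi_i\le\lambda$ once. If the pool is nonempty and her favorite pool good $g$ satisfies $\pi_i+v_i(g)\ge b$, add $g$ to $X_i$.
\item Consider each anchored agent $i$ with $\lambda<\pi_i<q$ once. Skip her unless the pool has at least two goods and her favorite two, $g$ and $h$, satisfy $v_i(g)+v_i(h)\ge d$. Name them so that $v_i(g)\ge v_i(h)$.
\begin{itemize}
\item[-] If $v_k(a_i)\le\lambda\,v_k(X_k)$ for every agent $k$, add $g$ to $X_i$.
\item[-] Otherwise, choose an agent $k$ who violates this inequality, and set $X_k\gets\{a_i\}$ and $X_i\gets\{a_k,g,h\}$.
\end{itemize}
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:prepare}
\textsc{Prepare} is well defined and runs in polynomial time. Its output satisfies Properties (a)--(e) and $\prod_iu_i\ge\prod_i\pi_i$.
\end{lemma}

\begin{proof}
Step~1 ends after $O(nm^2)$ exchanges, because a pair holder only moves to better pairs. When it ends, a pair holder has value at least $b$ and likes both of her goods at least as much as any pool good. A set holder $i$ values any two goods of $A_i\cup\PP(\X)$ at less than $b$ in total. The pool only shrinks afterwards. No anchor ever enters it, which gives (d).

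After Step~2, call an agent \emph{poor} while her value is below $b$. A poor agent holds only her anchor, and she values every pool good at less than $b-\pi_i$. This gives (b). Every agent whose bundle changes in Step~3 ends with value at least $d$, so no new poor agent appears. The agent $k$ chosen in Step~3 has $v_k(X_k)<\pi_i/\lambda<q/\lambda\le b$. She is therefore poor and holds exactly $\{a_k\}$, so the exchange is well defined.

\paragraph{Properties (a) and (c)} At the end, call a non-poor agent \emph{waiting} if she has a critical good, and \emph{settled} otherwise. Then (a) holds by definition. The following agents have no critical good:
\begin{itemize}
\item[-] A pair holder, an agent who added a good to her anchor, or an agent who received a triple. She holds two goods that she likes at least as much as any pool good, and $1/2\le\beta$.
\item[-] An agent $k$ who received $a_i$ in Step~3. Her value exceeds $\lambda$, and she values pool goods at less than $b-1$.
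\item[-] An agent with $\pi_i\ge q$, by (d).
\item[-] An agent with $b\le\pi_i\le\lambda$ who added nothing in Step~2, since the pool was then empty.
\end{itemize}
So a waiting agent $i$ is a set holder or was skipped in Step~3. In both cases $u_i\ge\lambda$, and she values any two pool goods at less than $d$ in total. Let $g_i$ be her favorite pool good, so that $z_i>\beta\lambda$. If she is a set holder, she values each good of $A_i$ at less than $b-z_i<b-\beta\lambda<1/3$. By (S.1), every other agent does so too. This gives (c).

\paragraph{Property (e)} There are four kinds of bundles with more than one good:
\begin{itemize}
\item[-] sets $A_i$, whose trims are worth less than $\lambda$;
\item[-] pairs from Steps~1 and~2, whose trims are worth at most $\lambda$;
\item[-] pairs from Step~3, whose trims are worth less than $q$;
\item[-] triples $\{a_k,g,h\}$ with $\pi_k<b$, whose trims are worth at most $1+b$.
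\end{itemize}
Thus all trims are worth at most $1+b\le\lambda d$, and the $\alpha$-EFX inequalities hold for every agent with $u_j\ge d$.

Now let $u_j<d$. Then $u_j\ge1$, and the bundle of $j$ did not change in Step~3. Trims of the first two kinds are worth at most $\lambda u_j$. So are trims of the third kind, by the test in Step~3 and by (d). It remains to consider a triple $\{a_k,g,h\}$, where $g$ and $h$ were in the pool after Step~2. If $j$ is poor, each trim is worth less than $b+(b-u_j)\le\lambda u_j$, by \eqref{eq:n2}. Otherwise $j$ is a pair holder or added a good in Step~2. Then $v_j(a_k)<b\le u_j$ and $v_j(g),v_j(h)\le u_j/2$, so each trim is worth at most $3u_j/2\le\lambda u_j$.

\paragraph{The product of the values} After Step~2, every agent $i$ has value at least $\pi_i$. An exchange in Step~3 multiplies the value of $k$ by more than $\lambda$, and the value of $i$ by more than $d/q$. Since $\lambda d>q$, the product does not decrease.
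\end{proof}

\subsection{Completing the Allocation}\label{sec:complete}

\begin{lemma}\label{lem:complete}
From an allocation with Properties (a)--(e), we can compute in polynomial time a complete $\alpha$-EFX allocation in which every agent $i$ has value at least $(\lambda-1/\lambda)\,u_i$.
\end{lemma}

\noindent The numbers $u_i$ and $z_i$ and the goods $g_i$ refer to the prepared allocation and stay fixed. The allocation $\X$ changes. Poor and waiting agents are called \emph{unsettled}. They keep their label until the algorithm declares them settled, and a settled agent stays settled.

For a waiting agent, put $\theta_i=\lambda u_i-z_i$. This is the most that a bundle may be worth to her if we are to add $g_i$ to it. From $u_i\ge\lambda$ and $\beta u_i<z_i\le1$, we get
\begin{equation}\label{eq:theta}
d\le\lambda^2-1\le\theta_i<u_i<z_i/\beta\le q,\qquad \theta_i\ge(\lambda-1/\lambda)\,u_i .
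\end{equation}
Each agent has a \emph{threshold} $\tau_i$ and a \emph{cap} $\kappa_i$, which depend on her label:
\[
\begin{array}{c|ccc}
 & \text{settled} & \text{poor} & \text{waiting}\\\hline
\tau_i & v_i(X_i) & b & z_i/\beta\\
\kappa_i & \lambda\,v_i(X_i) & \lambda u_i & \lambda\theta_i
\end{array}
\]
Her cap \emph{for a set $S$} is $\kappa_i(S)=\lambda u_i$ if she is waiting and $g_i\in S$, and $\kappa_i(S)=\kappa_i$ otherwise. We always have $\kappa_i(S)\ge\kappa_i$.

The \emph{base} $K_i$ of an unsettled agent is $\{a_i\}$ if she is anchored, and is empty otherwise. A good is \emph{live} if it lies in the pool, or in $X_i\setminus K_i$ for an unsettled agent $i$. Only live goods will ever return to the pool. We maintain four invariants.
\begin{enumerate}[label=(I.\arabic*)]
\item An unsettled agent's bundle contains her bundle in the prepared allocation.
\item Every live good was live in the prepared allocation.
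\item A settled agent $i$ has $v_i(X_i)\ge b$, and values every live good at most $\beta\,v_i(X_i)$.
\item For every agent $i$ and every bundle $S$, each trim of $S$ is worth at most $\kappa_i(S)$ to $i$.
\end{enumerate}
They hold initially. For (I.3), a live good outside the pool is worth less than $1/3\le\beta b$, by (c). For (I.4), use (e) and the fact that a waiting agent has $\kappa_i\ge\lambda d\ge1+b$.

\begin{lemma}\label{lem:threshold}
Suppose that the invariants hold, and let $i$ be any agent.
\begin{enumerate}[label=(\roman*)]
\item Let $h$ be a live good, with $h\ne g_i$ if $i$ is waiting. Then $\tau_i+v_i(h)\le\kappa_i$. If $i$ is waiting, then also $v_i(h)<d-z_i\le\beta\theta_i$.
\item If $i$ receives a bundle worth more than $\tau_i$ and is declared settled, then she satisfies (I.3), and none of her caps decreases.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a settled agent, this is (I.3). Otherwise, by (I.2), either $h$ was in the prepared pool or it is worth less than $1/3$ to everyone. For a poor agent, $b+v_i(h)\le\max\{2b-u_i,\,b+1/3\}\le\lambda u_i$ by \eqref{eq:n2}.

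For a waiting agent, $v_i(h)<d-z_i$ in both cases, because $d-z_i\ge2/5$. By \eqref{eq:n3},
\[
z_i(q-1+\lambda)+d\le\lambda^3\le\lambda^2u_i,
\]
which rearranges to $z_i/\beta+d-z_i\le\lambda\theta_i$. Also $d-z_i<d-\beta\lambda<\beta d\le\beta\theta_i$.

(ii) The claim is clear if $i$ was already settled. If she was poor, her new value exceeds $b>u_i$, and by (i) she values each live good at most $\lambda u_i-b\le\beta b$. If she was waiting, her new value exceeds $z_i/\beta>u_i\ge b$, and she values each live good at most $z_i$, since $d-z_i<z_i$. In both cases her new cap exceeds $\lambda u_i$.
\end{proof}

\paragraph{The graph of a good} Let $g$ be a pool good, and let $W_g$ be the set of waiting agents with $g_i=g$. Put $\tau_i^g=\theta_i$ for $i\in W_g$, and $\tau_i^g=\tau_i$ for all other agents. The directed graph $G_g$ on $N$ has an edge $i\to j$ whenever $v_i(X_j)>\tau_i^g$; loops are allowed. A \emph{source component} is a strongly connected component that no edge enters from outside. Every finite directed graph has one.

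By Lemma~\ref{lem:threshold}(i) and the definition of $\theta_i$,
\begin{equation}\label{eq:noedge}
\text{if $i\to j$ is not an edge and $g\in S\subseteq X_j\cup\{g\}$, then } v_i(S)\le\tau_i^g+v_i(g)\le\kappa_i(S).
\end{equation}

\begin{tcolorbox}[title={Algorithm 2: \textsc{Complete}},colback=white]
While the pool is nonempty, choose a pool good $g$ and a source component $D$ of $G_g$, and execute the first step that applies.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{$D\cap W_g=\emptyset$, and $D$ contains no cycle or loop.} Then $D=\{j\}$ for some $j$. Add $g$ to $X_j$.
\item \emph{$D\cap W_g=\emptyset$.} Choose a cycle or loop in $D$. Give each of its agents the bundle of her successor, and declare them all settled.
\item \emph{Some anchored $i\in D\cap W_g$ has $v_j(a_i)\le\kappa_j$ for all $j$.} Set $X_i\gets\{a_i,g\}$, return the other goods of her old bundle to the pool, and declare $i$ settled.
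\item \emph{Otherwise.} Choose $k\in D$ who is poor, or who is waiting with $K_k=\emptyset$. Let $S\gets X_k\cup\{g\}$.

Say that an agent $c$ \emph{objects} to $S$ if she values some trim of $S$ above $\kappa_c(S)$, or if $c\in D\cap W_g$ and she values some trim of $S$ above $\kappa_c$.

While some agent $c$ objects to $S$, remove from $S$ one good that is outside $K_k\cup\{g\}$ and, if $c$ is waiting, different from $g_c$.
\begin{itemize}
\item[-] If nothing was removed, set $X_k\gets S$.
\item[-] Otherwise, let $c$ be the agent who caused the last removal, and take a simple path from $k$ to $c$ inside $D$, possibly of length zero. Give $S$ to $c$, and give every other agent on the path the old bundle of her successor. Return the removed goods to the pool, and declare all agents on the path settled.
\end{itemize}
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:defined}
If the invariants hold, then Step~4 is well defined. Moreover, if it removes a good, then the final set $S$ satisfies $v_c(S)>\tau_c$.
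\end{lemma}

\begin{proof}
\emph{The agent $k$ exists.} Take $i\in D\cap W_g$. If $K_i=\emptyset$, let $k=i$. Otherwise, as Step~3 does not apply, some agent $j$ has $\kappa_j<v_j(a_i)\le u_i<q$. A settled agent has cap at least $\lambda b\ge q$, and a waiting agent has cap at least $\lambda d>q$. So $j$ is poor. Then $v_j(X_i)\ge v_j(a_i)>\lambda u_j>b$, so $j\to i$ is an edge. Since $D$ is a source component, $j\in D$, and we may take $k=j$.

\emph{A removable good exists.} The base $K_k$ is empty or consists of one good worth less than $b$ to everyone. Suppose that $c$ objects and no good is removable. If $c$ is not waiting, then $S=K_k\cup\{g\}$, and its trims are worth at most $b\le\kappa_c$. If $c$ is waiting, then $S\subseteq K_k\cup\{g,g_c\}$, and its trims are worth at most $1+b\le\kappa_c$. In either case $c$ does not object, a contradiction.

\emph{The path exists.} An agent outside $D$ has no edge to $k$, so by \eqref{eq:noedge} she never objects. Thus $c\in D$, and $D$ is strongly connected.

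Finally, let $h$ be the last good removed. Agent $c$ objected to $S\cup\{h\}$, so $v_c(S)+v_c(h)>\kappa_c$. The good $h$ was live, and it is not $g_c$. Lemma~\ref{lem:threshold}(i) gives $v_c(S)>\tau_c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
We first show that every step preserves the invariants. An agent who loses a good or changes bundles is settled after the step, so (I.1) is preserved. Only live goods return to the pool, and no agent becomes unsettled. Hence the set of live goods never grows, and (I.2) is preserved. We check (I.3) and (I.4) step by step.

\medskip\noindent\emph{Step 1.} No edge enters $j$, not even a loop. By \eqref{eq:noedge}, the whole new bundle is within every agent's cap. Nobody's value decreases.

\medskip\noindent\emph{Step 2.} The collection of bundles does not change. Each agent $i$ on the cycle is outside $W_g$, so she receives a bundle worth more than $\tau_i$. Lemma~\ref{lem:threshold}(ii) applies.

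\medskip\noindent\emph{Step 3.} The trims of the new bundle are $\{a_i\}$ and $\{g\}$, and both are within every cap. The new value of $i$ is $u_i+z_i\ge2z_i$, and she values each live good at most $z_i$. So she satisfies (I.3), and her caps do not decrease.

\medskip\noindent\emph{Step 4.} Nobody objects to the final set $S$, so $S$ is within all the caps as they stood before the step. If nothing was removed, there is nothing else to check.

Otherwise, consider the agents on the path. Lemma~\ref{lem:threshold}(ii) applies to $c$, by Lemma~\ref{lem:defined}. It also applies to every agent on the path who is outside $W_g$. Each remaining agent $i$ on the path lies in $D\cap W_g$ and receives a bundle worth more than $\theta_i\ge b$. The good $g$ is no longer live, because it belongs to the settled agent $c$. By Lemma~\ref{lem:threshold}(i), agent $i$ values every other live good at most $\beta\theta_i$. So she satisfies (I.3).

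Her new cap exceeds $\lambda\theta_i$. The trims of $S$ are worth at most $\lambda\theta_i$ to her, since she lies in $D\cap W_g$ and does not object. Every other bundle is an old bundle that does not contain $g$, so its trims were already worth at most $\lambda\theta_i$ to her. Thus (I.4) holds as well.

\paragraph{Running time} At most $n$ iterations settle a new agent. Every other iteration either allocates one pool good or rotates bundles among settled agents. Between two iterations that settle a new agent, there are at most $m$ iterations of the first kind. A run of consecutive rotations has length at most $n^2$, because the bundles are fixed and every participant moves to a strictly better one. So there are $O(n^3m)$ iterations, and each takes polynomial time.

\paragraph{The guarantees} At termination, the allocation is complete. By (I.1), an unsettled agent has value at least $u_i$. So every cap of every agent $i$ is at most $\lambda\,v_i(X_i)$, and (I.4) shows that the allocation is $\alpha$-EFX.

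At the moment she becomes settled, an agent has value at least $u_i$, except that an agent of $W_g$ in Step~4 may have value only above $\theta_i$. The value of a settled agent never decreases. By \eqref{eq:theta}, every agent ends with value at least $(\lambda-1/\lambda)u_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Suppose first that all values are positive and that we have a $\gamma$-balanced equilibrium. Lemmas~\ref{lem:seed}, \ref{lem:prepare} and~\ref{lem:complete} give, in polynomial time, a complete $\alpha$-EFX allocation $\X$ with
\begin{equation}\label{eq:final}
\NW(\X)\ge\Big(\lambda-\frac1\lambda\Big)\Big(\prod_i\pi_i\Big)^{1/n}\ge\frac{\lambda-1/\lambda}{1+\gamma\lambda}\,\NW^* .
\end{equation}
For $\gamma=1$, the last fraction equals $(\lambda-1)/\lambda=5/14$.

Now let the values be arbitrary nonnegative reals. For $\delta\in(0,1)$, round each number $\max\{v_i(g),\delta\}$ up to an integer power of $1+\delta$. By Theorem~\ref{thm:bkv}, the rounded instance has a complete $\alpha$-EFX allocation that satisfies \eqref{eq:final} with $\gamma=1+3\delta$. There are finitely many allocations, so a single one serves for a sequence of values of $\delta$ tending to $0$. Along this sequence the rounded values converge to the original ones. The EFX inequalities and \eqref{eq:final} are weak inequalities between continuous functions of the values and of $\gamma$, so they hold in the limit. This proves the existence statement.

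For positive integer values, apply the rounding once, with $\delta=\varepsilon/4$. It changes each value by a factor of at most $1+\delta$. For the original values, the output is therefore $\alpha/(1+\delta)$-EFX, and its Nash welfare is at least $\frac5{14}\NW^*/\big((1+\delta)(1+3\delta)\big)$. Both losses are within the factor $1-\varepsilon$. The running time follows from Theorem~\ref{thm:bkv} and the three lemmas.
\end{proof}

\section{Future Work}

Two gaps remain. The first is the EFX factor: is constant Nash welfare compatible with complete $2/3$-EFX, or with complete $1/\sqrt2$-EFX? Lemma~\ref{lem:seed} holds with the same proof for every $\lambda>1$, so it may serve as a starting point for stronger completion procedures. The second is the welfare factor. Can complete allocations attain the optimal fraction $1/(1+\alpha)$ for some $\alpha>\varphi-1$, or does completeness start to cost welfare exactly at the golden ratio?

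\end{document}
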